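# Minimum time for chiral resolution with phase-modulated fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work we study how fast two enantiomers, modeled as closed-loop three-level systems, can be perfectly resolved. The Raman fields are bounded in modulus by $\Omega_0$, the field closing the loop is bounded by $\Omega_1=s\Omega_0$, and all phases and detunings are free. The fastest known protocols use real fields, and their optimality rests on numerical evidence. For every $s\ge1$ we determine the exact minimum time, by proving that no fields, real or complex, outperform the known three-stage sequence. For $s<1$ we show that the corresponding statement is false: phase modulation strictly shortens the known analytical sequence wherever it exists. For $s\to0$, where only numerical optima were available, we prove that the minimum time is $\frac{\pi}{2\Omega_1}[1+\frac43s^2+o(s^2)]$ with real fields and $\frac{\pi}{2\Omega_1}[1+s^2+o(s^2)]$ with complex fields. The latter duration is attained by an explicit protocol, which for small $s$ is therefore faster than every real protocol.

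## I. Introduction

The two mirror forms of a chiral molecule share almost all their physical properties, yet they can act very differently in a chemical or biological environment. Coherent radiation can distinguish them by placing the left-handed ($L$) and right-handed ($R$) molecules in different internal states, as microwave experiments have demonstrated [1,2].

The standard model for this process has three levels. A pump field ($P$) couples $|1\rangle$ to $|2\rangle$, a Stokes field ($S$) couples $|2\rangle$ to $|3\rangle$, and a third field ($Q$) couples $|1\rangle$ to $|3\rangle$ with a sign that depends on handedness. Starting from $|1\rangle$, the resolution is perfect if one enantiomer ends entirely in $|3\rangle$ and the other has no population there.

This transfer has been designed with adiabatic passage [3], shortcuts to adiabaticity [4], and sequences of resonant pulses [5–8]. Its minimum duration was addressed by Stefanatos, Thanopulos and Paspalakis [9], whose work is our starting point. They considered real fields, with bound $\Omega_0$ on $P$ and $S$ and bound $\Omega_1=s\Omega_0$ on $Q$. Guided by the Maximum Principle and a numerical solver, they obtained closed-form three-stage sequences for $s\ge1$ and for $0.86\lesssim s<1$, and numerical solutions for smaller $s$. To our knowledge these are the fastest protocols available, and no matching lower bound has been proved.

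Rigorous time-optimal solutions are known for a single qubit [10,11] and for a three-level chain [12]. Related studies treat two uncoupled spins with different offsets [13] and a single three-level loop under a quadratic constraint [14]. For population transfer in one system with independent couplings, Boscain and Charlot proved that resonant fields with real envelopes suffice [15]. Their theorem does not cover two enantiomers sharing the same fields.

Here we allow arbitrary complex fields under the amplitude bounds of Ref. [9] and obtain three results.

1. For all $s\ge1$, the sequence of Ref. [9] is globally optimal, even in this larger class [Eq. (22)].
2. For $1/\sqrt2\le s<1$, the three-stage sequence of Ref. [9] is strictly improved by phase modulation [Eq. (31)].
3. For $s\to0$, we find the minimum time through its first correction, with sharp constants, for both real and complex fields [Eqs. (42) and (43)].

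All derivations are analytical.

The paper is organized as follows. Section II states the problem, and Sec. III reduces it to inequalities for three angles. Sections IV, V and VI prove the three results in turn. Section VII compares them with other protocols, and Sec. VIII concludes.

## II. Chiral resolution with complex fields as an optimal control problem

The amplitudes of $|1\rangle,|2\rangle,|3\rangle$ obey

$$
i\frac{d}{dt}\begin{pmatrix}a_\pm\\ b_\pm\\ c_\pm\end{pmatrix}
=\frac12\begin{pmatrix}0&\Omega_p&\pm i\Omega_q\\ \Omega_p^*&0&\Omega_s\\ \mp i\Omega_q^*&\Omega_s^*&0\end{pmatrix}
\begin{pmatrix}a_\pm\\ b_\pm\\ c_\pm\end{pmatrix},
\tag{1}
$$

with the upper sign for $L$ and the lower sign for $R$. The fields are measurable complex functions with $|\Omega_{p,s}|\le\Omega_0$ and $|\Omega_q|\le\Omega_1$. Real fields give the model of Ref. [9].

From now on, time is measured in units of $2/\Omega_0$. We set

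$$
\psi_\pm=(z_\pm,y_\pm,x_\pm)^T=(a_\pm,-ib_\pm,-c_\pm)^T,\qquad
(\omega_p,\omega_q,\omega_s)=(-\Omega_p,\Omega_q,-\Omega_s^*)/\Omega_0 .
$$

Then

$$
\dot\psi_\pm=\mathcal L_\pm\psi_\pm,\qquad
\mathcal L_\pm=\begin{pmatrix}0&-\omega_p&\mp\omega_q\\ \omega_p^*&0&-\omega_s^*\\ \pm\omega_q^*&\omega_s&0\end{pmatrix},
\qquad |\omega_{p,s}|\le1,\quad |\omega_q|\le s .
\tag{2}
$$

Perfect resolution in time $T$ means

$$
\psi_\pm(0)=(1,0,0)^T,\qquad |x_+(T)|=1,\qquad x_-(T)=0 .
\tag{3}
$$

Time-dependent detunings common to both enantiomers are included in this formulation. A diagonal unitary change of frame turns them into field phases, without changing any modulus.

Let $T_{\mathbb C}(s)$ and $T_{\mathbb R}(s)$ be the infima of $T$ over complex and real fields, respectively, so that $T_{\mathbb C}\le T_{\mathbb R}$. We abbreviate

$$
\Lambda=\sqrt{s^2+2},\qquad w=\sqrt{s^2+1}.
$$

We use the following result from Sec. IV of Ref. [9]. For $s\ge1$, apply $(\omega_p,\omega_q,\omega_s)=(1,s,1)$, $(1,0,1)$, $(1,s,1)$ for the times $\tau$, $\sqrt2\arcsin\mu_0$, $\tau$, where

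$$
\mu_0=\frac{s-1}{\sqrt2\,s},\qquad
\tau=\frac2\Lambda\arctan\frac{\Lambda}{s+\sqrt{2(s^2+2s-1)}} .
\tag{4}
$$

This sequence satisfies Eq. (3). Hence

$$
T_{\mathbb R}(s)\le T_>(s):=2\tau+\sqrt2\arcsin\mu_0 .
\tag{5}
$$

## III. Reduction to three angles

We describe the populations of the $L$-molecule by $\alpha,\beta\in[0,\pi/2]$:

$$
|y_+|=\sin\beta,\qquad |z_+|=\rho\cos\alpha,\qquad |x_+|=\rho\sin\alpha,\qquad \rho=\cos\beta .
\tag{6}
$$

On any interval where $\rho>0$, we describe the $R$-molecule relative to it by

$$
G=\frac{z_+^*z_--x_+^*x_-}{\rho},\qquad
F=\frac{x_+z_-+z_+x_-}{\rho},\qquad
\vartheta=\arccos|G| .
\tag{7}
$$

The map $(z_-,x_-)\mapsto(G,F)$ is unitary, so $|F|^2+|y_-|^2=\sin^2\vartheta$. Under Eq. (3), the triple $(\alpha,\beta,\vartheta)$ goes from $(0,0,0)$ to $(\pi/2,0,\pi/2)$.

Each angle is a Fubini–Study distance between Lipschitz curves of unit vectors. It is therefore Lipschitz, and its derivative vanishes almost everywhere on the set where it equals $0$ or $\pi/2$. All differential relations below are meant almost everywhere and need only be checked at interior values.

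Define

$$
A=\frac{\omega_p^*z_+-\omega_s^*x_+}{\rho},\qquad
B=\frac{\omega_px_++\omega_sz_+}{\rho},\qquad
C=\frac{\omega_pz_+^*+\omega_sx_+^*}{\rho},
$$

and let $v=\max(|B|,|C|)$. The bounds on the Raman fields give $v\le\cos\alpha+\sin\alpha$ and

$$
\begin{aligned}
|A|^2+|B|^2&=|\omega_p|^2+|\omega_s|^2\le2,\\
|A|^2+|C|^2&=2|\omega_p|^2\cos^2\alpha+2|\omega_s|^2\sin^2\alpha\le2 .
\end{aligned}
\tag{8}
$$

Since $\dot y_+=\rho A$, we have $|\dot\beta|\le|A|$. For $\alpha$,

$$
\rho^2|\dot\alpha|\le|z_+\dot x_+-x_+\dot z_+|
=|\omega_q^*z_+^2+\omega_qx_+^2+\rho y_+B|
\le\rho^2(s+v\tan\beta).
\tag{9}
$$

The reason for introducing $G$ is that the $Q$-field cancels from its equation:

$$
\frac{d}{dt}(\rho G)=-y_+^*(\omega_p^*z_-+\omega_s^*x_-)-\rho Cy_-
=-y_+^*(AG+B^*F)-\rho Cy_- .
$$

Using $\dot\rho=-\mathrm{Re}(y_+^*A)$, we obtain

$$
\rho\dot G=-i\,\mathrm{Im}(y_+^*A)\,G-y_+^*B^*F-\rho Cy_- .
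\tag{10}
$$

The first term changes only the phase of $G$. By the Cauchy–Schwarz inequality, the sum of the other two has modulus at most $v\sin\vartheta$.

Collecting these estimates, every admissible trajectory satisfies

$$
\dot\beta^2+v^2\le2,\qquad
0\le v\le\sqrt2\cos\left(\frac\pi4-\alpha\right),\qquad
|\dot\alpha|\le s+v\tan\beta,
\tag{11}
$$

together with $|\dot\vartheta|\le v/\cos\beta$. The last inequality is a bound of Mandelstam–Tamm type [16], taken in a frame attached to the $L$-molecule. If $\rho>0$ throughout, it shows that perfect resolution requires

$$
\int_0^T\frac{v}{\cos\beta}\,dt\ge\frac\pi2 .
\tag{12}
$$

The field phases and the state of the $R$-molecule have now been eliminated.

## IV. Optimal solution for $\Omega_1\ge\Omega_0$

Let $s\ge1$ and consider any protocol satisfying Eq. (3) with $T\le T_>$. We show that $T\ge T_>$.

Equation (4) gives $\tau\le1/s$ and $\sqrt2\arcsin\mu_0\le2(1-1/s)$, so $T\le2$. Since $|\dot\beta|\le\sqrt2$ and $\beta$ vanishes at both ends, $\beta\le\sqrt2<\pi/2$. Thus Eqs. (11) and (12) apply on all of $[0,T]$.

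One half of $[0,T]$ contributes at least $\pi/4$ to the integral (12). The replacement $t\to T-t$, $\alpha\to\pi/2-\alpha$ preserves Eq. (11) and the boundary values, so we may assume that it is the first half. The function

$$
\gamma(t)=\frac\pi4-\int_0^t\frac{v}{\cos\beta}\,dt'
$$

then has its first zero at some $t_m\le T/2$. It suffices to prove $t_m\ge T_>/2$.

A geometric picture is helpful. The point with latitude $\beta$ and longitude $-\gamma$ moves on a sphere, with eastward speed $v$ and total speed at most $\sqrt2$, and it must reach the zero meridian. The angle $\alpha$ restricts its heading and changes at a bounded rate. This is a relaxed version of the Dubins problem on a sphere [17], which we treat directly.

Let $D$ be the distance to the meridian and $h$ the heading of the shortest route to it. Both lie in $[0,\pi/4]$ and are defined by

$$
\sin D=\cos\beta\sin\gamma,\qquad
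\cos D\cos h=\cos\gamma,\qquad
\cos D\sin h=\sin\beta\sin\gamma .
$$

We have $D(0)=\pi/4$, $h(0)=0$ and $D(t_m)=0$. Differentiation gives

$$
\dot D=-(v\cos h+\dot\beta\sin h),\qquad
\dot h=-v\tan\beta+(\dot\beta\cos h-v\sin h)\tan D .
\tag{13}
$$

Define $\epsilon\in[0,\pi]$ and $\eta$ by

$$
\dot D=-\sqrt2\cos\epsilon,\qquad
\dot\eta=-s-\sqrt2\tan D\sin\epsilon,\qquad \eta(0)=\frac\pi4 .
\tag{14}
$$

The first inequality in Eq. (11) implies $|\dot\beta\cos h-v\sin h|\le\sqrt2\sin\epsilon$. The third then gives $\dot\alpha+\dot h+\dot\eta\le0$, because the terms $v\tan\beta$ cancel. Therefore

$$
h+\eta\le\frac\pi4-\alpha .
\tag{15}
$$

Let $t_1$ be the largest time in $[0,t_m]$ at which the decreasing function $\eta$ is nonnegative. On $[0,t_1]$, Eqs. (11) and (15) allow us to write $v=\sqrt2\cos\kappa$, with $h+\eta\le\kappa\le\pi/2$ and $|\dot\beta|\le\sqrt2\sin\kappa$. Equation (13) then yields $\cos\epsilon\le\cos(\kappa-h)\le\cos\eta$. Hence

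$$
\delta:=\epsilon-\eta\in[0,\pi]\qquad\text{on }[0,t_1].
\tag{16}
$$

Now introduce the unit vector $(\xi_1,\xi_2,\xi_3)=(\cos D\sin\eta,\ \cos D\cos\eta,\ \sin D)$. It starts at $(1/2,1/2,1/\sqrt2)$. On $[0,t_1]$ its components are nonnegative and $\xi_2\ge1/2$. By Eq. (14),

$$
\begin{aligned}
\dot\xi_1&=-s\xi_2-\sqrt2\,\xi_3\sin\delta,\\
\dot\xi_2&=s\xi_1+\sqrt2\,\xi_3\cos\delta,\\
\dot\xi_3&=-\sqrt2\,\xi_2\cos\delta+\sqrt2\,\xi_1\sin\delta .
\end{aligned}
\tag{17}
$$

Set

$$
J=s\xi_1+\sqrt2\,\xi_3,\qquad
\mu=\xi_3-\frac{\sqrt2}{s}\xi_1,\qquad
M=J^2+\Lambda^2\xi_2^2=\Lambda^2-s^2\mu^2 .
$$

In these variables Eq. (17) reads

$$
\begin{aligned}
\dot J&=-\Lambda^2\xi_2+2\xi_2(1-\cos\delta)-\sqrt2\,s\mu\sin\delta,\\
\dot\xi_2&=J-\sqrt2\,\xi_3(1-\cos\delta),\\
\dot\mu&=\sqrt2\,\xi_2(1-\cos\delta)+\frac{\sqrt2}{s}J\sin\delta .
\end{aligned}
\tag{18}
$$

Thus $\mu$ is nondecreasing. Its initial value is $\mu_0$, which is nonnegative precisely when $s\ge1$. Consequently $0\le\mu\le\xi_3$.

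It also follows that $\xi_1(t_1)=0$. If $t_1<t_m$, this holds because $\eta(t_1)=0$. If $t_1=t_m$, it follows from $\xi_3(t_m)=0$ and $\mu\ge0$.

We bound the remaining time with a verification function, in the usual sense of dynamic programming [18]:

$$
V=\frac1\Lambda\arctan\frac{J}{\Lambda\xi_2}+f(\mu),\qquad
f(\mu)=\frac{\arcsin\mu}{\sqrt2}-\frac1\Lambda\arctan\frac{\sqrt2\,\mu}{\Lambda\sqrt{1-\mu^2}} .
\tag{19}
$$

The first term has time derivative $(\xi_2\dot J-J\dot\xi_2)/M$, and $f'(\mu)=s^2\sqrt{1-\mu^2}/(\sqrt2M)$. Substituting Eq. (18), we find

$$
\begin{aligned}
M(\dot V+1)={}&\left(2\xi_2^2+\sqrt2\,\xi_3J+s^2\xi_2\sqrt{1-\mu^2}\right)(1-\cos\delta)\\
&+s\left(J\sqrt{1-\mu^2}-\sqrt2\,\mu\xi_2\right)\sin\delta .
\end{aligned}
\tag{20}
$$

The first line on the right is nonnegative. So is the second, since $\sin\delta\ge0$, $J\ge\sqrt2\,\xi_3\ge\sqrt2\,\mu\ge0$ and $\sqrt{1-\mu^2}\ge\sqrt{1-\xi_3^2}\ge\xi_2$. Hence $\dot V\ge-1$ on $[0,t_1]$.

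At $t_1$ we have $\mu=\sin D$, $J=\sqrt2\sin D$ and $\xi_2=\cos D$. The two arctangents in Eq. (19) cancel, leaving $V(t_1)=D(t_1)/\sqrt2$. Since $|\dot D|\le\sqrt2$, this is at most $t_m-t_1$. Therefore

$$
t_m\ge t_1+V(t_1)\ge V(0).
\tag{21}
$$

To evaluate $V(0)$, follow the solution of Eq. (17) with $\delta\equiv0$. Along it $\mu=\mu_0$ and

$$
2\xi_1(t)=1-\frac s\Lambda\sin\Lambda t-\frac{s(s+2)}{\Lambda^2}(1-\cos\Lambda t).
$$

With $\nu=\Lambda^{-1}\tan(\Lambda t/2)$, the equation $\xi_1=0$ becomes $1-2s\nu-(s^2+4s-2)\nu^2=0$. Its positive root is given by $1/\nu=s+\sqrt{2(s^2+2s-1)}$, so the first zero occurs at the time $\tau$ of Eq. (4). Up to that time $\dot\xi_2=J\ge0$, so $\xi_2$ stays positive and $\dot V=-1$. Thus

$$
V(0)=\tau+\frac{\arcsin\mu_0}{\sqrt2}=\frac{T_>}{2}.
$$

Equation (21) now gives $T\ge T_>$. Together with Eq. (5), this proves that for every $s\ge1$

$$
\boxed{\,T_{\mathbb C}(s)=T_{\mathbb R}(s)
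=\sqrt2\arcsin\frac{s-1}{\sqrt2\,s}
+\frac{4}{\sqrt{s^2+2}}\arctan\frac{\sqrt{s^2+2}}{s+\sqrt{2(s^2+2s-1)}}\,}
\tag{22}
$$

in units of $2/\Omega_0$. No pulse shape, phase modulation or detuning gives a shorter perfect resolution.

## V. Faster solution for $\Omega_0/\sqrt2\le\Omega_1<\Omega_0$

We first place the sequence of Ref. [9] in a one-parameter family, and then modify it.

Let $\mathsf S$ be the matrix exchanging $z$ and $x$, and consider protocols with

$$
\mathcal L_\pm(T-t)=-\mathsf S\mathcal L_\pm(t)\mathsf S .
\tag{23}
$$

This reflection exchanges $\omega_p$ and $\omega_s$, conjugates $\omega_q$, and maps common detunings to common detunings. It therefore preserves admissibility. Under Eq. (23), $\mathsf S\psi_\pm(T-t)$ solves the same equation as $\psi_\pm(t)$, so their inner product is constant. Evaluating it at $0$ and at $T/2$ gives

$$
x_\pm(T)=1-|\Xi_\pm|^2,\qquad \Xi_\pm=z_\pm(T/2)-x_\pm(T/2).
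\tag{24}
$$

Perfect resolution thus follows from $\Xi_+=0$ and $|\Xi_-|=1$.

In the first half of the protocol, apply $(1,s,0)$ for a time $\lambda/w$ and then $(1,s,1)$ for a time $\phi/\Lambda$. During the first stage,

$$
\psi_\pm(t)=\left(\cos wt,\ \frac{\sin wt}{w},\ \pm\frac{s\sin wt}{w}\right)^T .
\tag{25}
$$

During the second, $z-x$ oscillates at frequency $\Lambda$. In terms of the amplitudes at the end of the first stage,

$$
\Xi_\pm=(z_\pm-x_\pm)\cos\phi-\frac{2y_\pm\pm s(z_\pm+x_\pm)}{\Lambda}\sin\phi .
$$

For $0\le\lambda\le\arctan(w/s)$, we obtain $\Xi_+=0$ by choosing $\phi\in[0,\pi/2)$ with

$$
\cos\phi=\frac{\Lambda^2\sin\lambda+sw\cos\lambda}{\sqrt2\,wN},\qquad
\sin\phi=\frac{\Lambda(w\cos\lambda-s\sin\lambda)}{\sqrt2\,wN},
\tag{26}
$$

where $N=\sqrt{w^2+\sin^2\lambda}$. Then $d\phi/d\lambda=-w\Lambda/N^2$, and the total duration $T(\lambda)=2\lambda/w+2\phi/\Lambda$ satisfies

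$$
T(0)=\frac2\Lambda\arctan\frac\Lambda s,\qquad
T'(\lambda)=\frac{2\sin^2\lambda}{wN^2}.
\tag{27}
$$

In particular, $T(\lambda)$ is strictly increasing. For the $R$-molecule we have $\Xi_-=m^T\psi_-(\lambda/w)$, with

$$
m=\frac{\sqrt2}{wN}\left(\sin\lambda+sw\cos\lambda,\ \ s\sin\lambda-w\cos\lambda,\ \ -w^2\sin\lambda\right)^T .
\tag{28}
$$

Inserting Eq. (25) gives $\Xi_-=\sqrt2\,sN/w^2$. This is smaller than one at $\lambda=0$, and it equals one at

$$
\lambda_0=\arcsin\sqrt{\frac{1-s^4}{2s^2}} .
$$

The choice $\lambda=\lambda_0$ is the sequence of Ref. [9], and we denote its duration by $T_<=T(\lambda_0)$. The condition $\lambda_0\le\arctan(w/s)$ is equivalent to $s\ge1/\sqrt2$, which is therefore the range where this sequence exists.

The Stokes field is idle in the first stage, and we now use it to act on the $R$-molecule alone. For $0\le t\le\min(t_0,\lambda/w)$, add to both generators the term

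$$
i\,dd^T,\qquad d=(0,s,-1)^T/w,
\tag{29}
$$

and modify the last stage according to Eq. (23). The term (29) consists of common detunings and a Stokes field in quadrature, $\omega_s=-is/w^2$, so it is admissible. Because $d^T\psi_+=0$ in Eq. (25), we still have $\Xi_+=0$.

Let $U(t)$ be the real, unperturbed first-stage propagator of the $R$-molecule. Set $g(t)=m^TU(\lambda/w-t)d$, and note that the unperturbed state has $d^T\psi_-(t)=(2s/w^2)\sin wt$. At $\lambda=\lambda_0$ and for small $t_0$, the Dyson series gives

$$
\begin{aligned}
\Xi_-={}&1+\frac{2is}{w^2}\int_0^{t_0}g(t)\sin wt\,dt\\
&-\frac{2s}{w^2}\int_0^{t_0}\!dt\int_0^t\!dt'\,g(t)\,[d^TU(t-t')d]\sin wt'+O(t_0^4).
\end{aligned}
$$

The first-order term is imaginary and of order $t_0^2$, so it affects the modulus only at order $t_0^4$. Hence

$$
|\Xi_-|=1-\frac{s\,g(0)}{3w}\,t_0^3+O(t_0^4).
\tag{30}
$$

To find $g(0)$, write $w^2d=2s\,e_1-(1-s^2)e_2$, where $e_1=(0,1,-s)^T/w$ and $e_2=(0,s,1)^T/w$. The rotation $U(\lambda/w)$ fixes $e_2$ and sends $e_1$ to $e_1\cos\lambda-(1,0,0)^T\sin\lambda$. Equation (28) then gives

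$$
g(0)=-\frac{\sqrt2}{w^4N}\Big[2s(w-s\sin\lambda\cos\lambda)-(1-s^2)(\sin\lambda+sw\cos\lambda)\Big].
$$

We have $w-s/2\ge\sqrt3/2$, $1-s^2\le1/2$ and $\sin\lambda+sw\cos\lambda\le\sqrt3$. The bracket is therefore at least $\sqrt3\,(s-1/2)>0$, and $g(0)<0$.

Fix $t_0>0$ small enough that $|\Xi_-|>1$ at $\lambda_0$. At $\lambda=0$ the modification is absent and $|\Xi_-|<1$. By continuity, $|\Xi_-|=1$ at some $\lambda_1<\lambda_0$. The corresponding protocol achieves perfect resolution in time $T(\lambda_1)<T_<$. Adding the lower bound proved in Appendix A, we conclude that

$$
\boxed{\,\frac2\Lambda\arctan\frac\Lambda s\le T_{\mathbb C}(s)<T_<(s),\qquad \frac1{\sqrt2}\le s<1 .\,}
\tag{31}
$$

## VI. Minimum time for $\Omega_1\ll\Omega_0$

We first derive lower bounds and then construct protocols that attain them. In this section $s$ is sufficiently small, and the constants implied by $O(\cdot)$ are absolute.

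Put

$$
\mathbf u_\pm=\begin{pmatrix}z_\pm\\ x_\pm\end{pmatrix},\qquad
\boldsymbol\omega=\begin{pmatrix}\omega_p\\ -\omega_s\end{pmatrix},\qquad
\mathsf Q=\begin{pmatrix}0&-\omega_q\\ \omega_q^*&0\end{pmatrix}.
$$

Equation (2) becomes $\dot{\mathbf u}_\pm=-\boldsymbol\omega y_\pm\pm\mathsf Q\mathbf u_\pm$ and $\dot y_\pm=\boldsymbol\omega^\dagger\mathbf u_\pm$. The overlap of the two states obeys

$$
\frac{d}{dt}(\psi_+^\dagger\psi_-)=-2\mathbf u_+^\dagger\mathsf Q\mathbf u_- .
\tag{32}
$$

The angle $\chi=\arccos|\psi_+^\dagger\psi_-|$ must grow from $0$ to $\pi/2$. For $\chi>0$, write $\psi_-=\psi_+\cos\chi+\psi_\perp\sin\chi$ up to a phase, where $\psi_\perp$ is a unit vector orthogonal to $\psi_+$. Let $\Pi=|y_+|^2+|y_\perp|^2$ be the weight of level $|2\rangle$ in the plane spanned by the two states, and set $\Pi=1$ when $\chi=0$.

Since $\mathsf Q$ is anti-Hermitian, Eq. (32) gives $\dot\chi\le2s|\mathbf u_+||\mathbf u_\perp|\le s(2-\Pi)$. Thus

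$$
T\ge\frac{\pi}{4s}+\frac12\int_0^T\Pi\,dt .
\tag{33}
$$

The first term is the familiar time needed to discriminate two Hamiltonians [19]. Our task is to bound the second.

When $\Pi<1$, the plane of the two states is a graph $y=\mathbf k^\dagger\mathbf u$, with

$$
\Pi=\frac{|\mathbf k|^2}{1+|\mathbf k|^2},\qquad
|\det(\mathbf u_+,\mathbf u_-)|=\frac{\sin\chi}{\sqrt{1+|\mathbf k|^2}} .
\tag{34}
$$

Differentiating $y_\pm=\mathbf k^\dagger\mathbf u_\pm$ gives

$$
\dot{\mathbf k}=\boldsymbol\omega+(\boldsymbol\omega^\dagger\mathbf k)\mathbf k+\mathbf e,
\qquad \mathbf e^\dagger\mathbf u_\pm=\mp\mathbf k^\dagger\mathsf Q\mathbf u_\pm .
\tag{35}
$$

If $\chi\ge s$ and $|\mathbf k|\le1$, Cramer's rule and Eq. (34) give $\mathbf e=O(|\mathbf k|)$. With $\tilde{\mathbf u}_\pm=(1+\frac12\mathbf k\mathbf k^\dagger)\mathbf u_\pm$, we then have

$$
\dot{\mathbf k}=\boldsymbol\omega+O(|\mathbf k|),\qquad
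\dot{\tilde{\mathbf u}}_\pm=\left[\tfrac12(\mathbf k\boldsymbol\omega^\dagger-\boldsymbol\omega\mathbf k^\dagger)\pm\mathsf Q\right]\tilde{\mathbf u}_\pm+O(|\mathbf k|^2).
\tag{36}
$$

The first term in the bracket is the geometric rotation of a moving subspace [20], and it is the same for both molecules. In any orthonormal basis, its off-diagonal element has modulus at most $|\mathbf k||\boldsymbol\omega|/2\le|\mathbf k|/\sqrt2$. Arguing as in Eq. (9), the angle $\tilde\alpha=\arctan|\tilde u_{+,2}/\tilde u_{+,1}|$ satisfies

$$
|\dot{\tilde\alpha}|\le s+|\mathbf k|/\sqrt2+O(|\mathbf k|^2).
\tag{37}
$$

For real fields, the polar angles $\theta_\pm$ of $\tilde{\mathbf u}_\pm$ satisfy the more precise relation

$$
\dot\theta_\pm=\pm\omega_q-\tfrac12\,\mathbf k\wedge\boldsymbol\omega+O(|\mathbf k|^2),
\qquad \mathbf k\wedge\boldsymbol\omega=\det(\mathbf k,\boldsymbol\omega).
\tag{38}
$$

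For the lower bounds we may assume $T\le\pi/(4s)+2s$, since longer protocols already satisfy them. Equation (33) then gives $\int_0^T\Pi\,dt\le4s$. Also, $\dot\chi\le2s$ and $\chi(T)=\pi/2$ give $\chi(t)\ge2st-4s^2\ge s$ for $t\ge1$. Choose $t_a\in[1,2]$ and $t_b\in[T-1,T]$ at which $\Pi\le4s$.

After $t_a$, the speed of $\mathbf k$ is bounded as long as $|\mathbf k|\le1$. A rise of $|\mathbf k|$ from $K/2$ to $K\le1$ therefore contributes at least a constant times $K^3$ to $\int\Pi\,dt$. It follows that on $[t_a,t_b]$

$$
\sup|\mathbf k|=O(s^{1/3}),\qquad
\int|\mathbf k|^2dt=\left[1+O(s^{2/3})\right]\int\Pi\,dt=O(s).
$$

The same argument, using $|y_+|^2\le\Pi$ and $|\dot y_+|\le\sqrt2$, gives $|y_+|=O(s^{1/3})$ on $[0,T]$. By Eq. (9) and the Cauchy–Schwarz inequality, $\alpha$ changes by only $O(\sqrt s)$ on $[0,t_a]$ and on $[t_b,T]$. Hence

$$
\tilde\alpha(t_b)-\tilde\alpha(t_a)=\frac\pi2-O(\sqrt s).
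$$

The $Q$-field accounts for at most $sT=\pi/4+O(s^2)$ of this change.

*Complex fields.* Equation (37) requires $\int_{t_a}^{t_b}|\mathbf k|\,dt\ge\sqrt2\,\pi/4-O(\sqrt s)$. The Cauchy–Schwarz inequality then gives

$$
\int_{t_a}^{t_b}|\mathbf k|^2dt\ge\frac{\pi s}{2}\left[1-O(s^{1/2})\right].
\tag{39}
$$

*Real fields.* Here $\tilde\alpha$ is the distance from $\theta_+$ to the nearest multiple of $\pi$. Equation (38) therefore requires

$$
\left|\int_{t_a}^{t_b}\mathbf k\wedge\boldsymbol\omega\,dt\right|\ge\frac\pi2-O(\sqrt s).
$$

Introduce the continuously differentiable function $\Phi(\mathbf k)=k_1k_2(|k_1|-|k_2|)/(8s)$. We claim that

$$
|\mathbf k\wedge\boldsymbol\omega+\nabla\Phi\cdot\boldsymbol\omega|\le s+\frac{3|\mathbf k|^2}{8s}.
\tag{40}
$$

Indeed, put $(X,Y)=(|k_1|,|k_2|)/(2s)$. Since both components of $\boldsymbol\omega$ lie in $[-1,1]$, the left side is at most $2s$ times

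$$
\left|X+\tfrac14X^2-\tfrac12XY\right|+\left|Y+\tfrac14Y^2-\tfrac12XY\right| .
$$

This sum is at most $\frac12+\frac34(X^2+Y^2)$ in each of three cases:

- If both expressions inside the moduli are nonnegative, use $X+Y\le\frac12+\frac12(X+Y)^2$.
- If they have opposite signs, use $X\le\frac12+\frac12X^2$ or the same inequality for $Y$.
- If both are negative, the sum is at most $XY$.

This proves Eq. (40). By Eq. (36),

$$
\int_{t_a}^{t_b}\nabla\Phi\cdot\boldsymbol\omega\,dt
=\Phi\Big|_{t_a}^{t_b}+O\!\left(\frac1s\int_{t_a}^{t_b}|\mathbf k|^3dt\right)=O(s^{1/3}).
$$

Integrating Eq. (40) therefore yields

$$
\int_{t_a}^{t_b}|\mathbf k|^2dt\ge\frac{2\pi s}{3}\left[1-O(s^{1/3})\right].
\tag{41}
$$

Inserting Eqs. (39) and (41) into Eq. (33) gives the two lower bounds.

We next construct a complex protocol that attains the first of them. Take $\omega_q=s$, $\omega_s=i\omega_p$ and $|\omega_p|=1$. Then $z_\pm-ix_\pm=e^{\mp ist}$, while $W_\pm=z_\pm+ix_\pm$ and $Y_\pm=\sqrt2\,y_\pm$ form a two-level system:

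$$
\dot W_\pm=\pm isW_\pm-\sqrt2\,\omega_pY_\pm,\qquad
\dot Y_\pm=\sqrt2\,\omega_p^*W_\pm .
$$

The resolution is perfect if $W_+(T)=-e^{-isT}$ and $W_-(T)=e^{isT}$.

For an angle $\zeta$ of order $s$, set $\Delta=-2\sqrt2\cot2\zeta$ and use the following three stages, where $t'$ is measured from the start of the second.

| Stage | Duration | $\omega_p$ |
|---|---|---|
| 1 | $\zeta/\sqrt2$ | $1$ |
| 2 | $t_2=\pi\cot\zeta/(2\sqrt2)$ | $-ie^{i\Delta t'}$ |
| 3 | $\zeta/\sqrt2$ | $-e^{i\Delta t_2}$ |

The first stage prepares the dressed state $(\cos\zeta,\sin\zeta)$, and the third undoes this rotation. In these two stages the $Q$-field contributes the overall phase $e^{\pm ist}$. Its remaining term acts with strength $s$ on an amplitude $O(s)$ for a time $O(s)$, causing an error $O(s^3)$.

In the second stage, the pair $(W_\pm,e^{i\Delta t'}Y_\pm)$ has the constant generator

$$
i\begin{pmatrix}\pm s&\sqrt2\\ \sqrt2&\Delta\end{pmatrix}.
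$$

This matrix has the eigenvector $(\cos\zeta_\pm,\sin\zeta_\pm)$, where $2\sqrt2\cot2\zeta_\pm=-\Delta\pm s$, so that $\zeta_\pm=\zeta+O(s^3)$. The corresponding frequency is

$$
\pm s+\sqrt2\tan\zeta_\pm=\sqrt2\tan\zeta\pm s\cos^2\zeta+O(s^5).
$$

With $T=t_2+\sqrt2\,\zeta$, we obtain $Y_\pm(T)=O(s^3)$ and

$$
W_\pm(T)=\exp\left\{i\left[\frac\pi2\pm s\,(T-t_2\sin^2\zeta)\right]\right\}+O(s^3).
$$

Both phases take their target values if $s(2T-t_2\sin^2\zeta)=\pi/2$, that is, if

$$
\frac1s=\frac{(2-\sin^2\zeta)\cot\zeta}{\sqrt2}+\frac{4\sqrt2\,\zeta}{\pi}.
$$

For small $s$ this has a solution $\zeta=\sqrt2\,s+O(s^3)$, and then

$$
T=\frac{\pi}{4s}+\frac{\pi\sin2\zeta}{8\sqrt2}=\frac{\pi}{4s}+\frac{\pi s}{4}+O(s^3).
$$

It remains to remove the $O(s^3)$ amplitude errors exactly. First apply a $Q$-pulse alone, with complex area $\mathcal A=\omega_qt$. The overlap $\psi_+^\dagger\psi_-$ is a smooth function of $\mathcal A$, with value $O(s^3)$ at zero and linear part

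$$
-2\mathcal A^*x_+^*z_-+2\mathcal Az_+^*x_- .
$$

As $s\to0$ we have $|x_+z_-|\to1$ and $z_+x_-\to0$. The inverse function theorem thus gives a zero of the overlap with $|\mathcal A|=O(s^3)$, and this pulse lasts $O(s^2)$.

Now switch $Q$ off, so that the two states remain orthogonal. An $S$-pulse of duration $s^{3/2}$ makes $|y_+|$ of order $s^{3/2}$. A suitably phased $P$-pulse of duration $\arctan|z_+/y_+|=O(s^{3/2})$ sets $z_+=0$. A final $S$-pulse of duration $O(s^{3/2})$ sets $y_+=0$. Then $|x_+|=1$, and orthogonality gives $x_-=0$.

A real protocol attaining the second lower bound is constructed in Appendix B. We conclude that, as $s\to0$,

$$
\boxed{\,T_{\mathbb C}(s)=\frac{\pi}{4s}\left[1+s^2+O(s^{5/2})\right],\,}
\tag{42}
$$

$$
\boxed{\,T_{\mathbb R}(s)=\frac{\pi}{4s}\left[1+\tfrac43s^2+O(s^{7/3})\right].\,}
\tag{43}
$$

## VII. Comparison with other pulsed protocols

We now return to physical units. For $s\ge1$, Eq. (22) applies to every protocol within model (1), including adiabatic, counterdiabatic and composite schemes. At equal bounds it gives $4\pi/(3\sqrt3\,\Omega_0)$. For large $s$ it gives

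$$
\Omega_0T=\frac{\pi}{\sqrt2}+\frac{\pi-2\sqrt2}{s}+O(s^{-2}),
$$

whereas the single-Raman-single sequence needs $\Omega_0T=\pi/\sqrt2+\pi/s$ [7,9]. The minimum time cannot increase with $s$. Therefore the value $\pi/(\sqrt2\,\Omega_0)$, obtained in Ref. [9] from an impulsive sequence, is a rigorous lower bound for every $\Omega_1$.

For $1/\sqrt2\le s<1$, the phase-modulated sequence is faster than the three-stage sequence of Ref. [9]. Equations (27) and (31) also limit the gain that any method can achieve over the latter. It is at most $4\lambda_0^3/(3w^3\Omega_0)$, which is of order $(1-s)^{3/2}$ near $s=1$ and below five percent of the duration for $s\ge0.86$.

For small $s$, the fastest sequential protocol compared in Ref. [9] takes $\frac{\pi}{2\Omega_1}(1+3s)$. Equations (42) and (43) show that the term linear in $s$ can be removed entirely, while a quadratic term is unavoidable. Phase modulation removes one quarter of the excess over $\pi/(2\Omega_1)$ that real fields require. To leading order, it saves the time $\pi\Omega_1/(6\Omega_0^2)$ relative to the best real protocol.

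## VIII. Conclusion

We determined the exact minimum time for perfect chiral resolution with arbitrary bounded complex fields whenever $\Omega_1\ge\Omega_0$. The proof eliminates one enantiomer and all phases, leaving a steering problem on a sphere with an explicit verification function. For $\Omega_1<\Omega_0$ we constructed phase-modulated protocols that are faster than the known analytical sequence. Thus the three-stage sequences of Ref. [9] are optimal among complex fields if and only if $\Omega_1\ge\Omega_0$. For a weak $Q$-field we obtained sharp asymptotics for real and complex controls, and showed that they differ.

For intermediate ratios $0<s<1$ we have bounds rather than an exact formula. In particular, we have not decided whether the sequence of Ref. [9] is optimal among real fields for $0.86\lesssim s<1$, and we do not claim that the protocol of Sec. V is optimal. Unequal pump and Stokes bounds, rotational degeneracy [8] and robustness are natural subjects for further work.

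## Appendix A: Lower bound in Eq. (31)

This bound uses only the $L$-molecule and holds for every $s>0$. Following Ref. [15], we pass to the moduli $(Z,Y,X)=(|z_+|,|y_+|,|x_+|)$. They satisfy

$$
\dot Z=-pY-qX,\qquad \dot Y=pZ-rX,\qquad \dot X=qZ+rY,
$$

with real $|p|,|r|\le1$ and $|q|\le s$. For example, $p=\mathrm{Re}(\omega_pz_+^*y_+)/(ZY)$ when $ZY\ne0$, and $p=0$ otherwise.

Put

$$
E=Z-X,\qquad K=s(Z+X)+2Y>0,\qquad I=Z+X-sY .
$$

Direct calculation gives $|\dot E|\le K$ and

$$
K^2+\Lambda^2E^2=2(\Lambda^2-I^2),
\tag{A1}
$$

$$
E\dot K-K\dot E=2\left[p(1-XI)+q(s+YI)+r(1-ZI)\right].
\tag{A2}
$$

Define

$$
V_L=\begin{cases}
\Lambda^{-1}\arctan(\Lambda E/K),& I\le1,\\[2pt]
\Lambda^{-1}\arcsin\!\big(\Lambda E/(\sqrt2\,w)\big),& I\ge1 .
\end{cases}
$$

By Eq. (A1), the two expressions agree at $I=1$, so $V_L$ is Lipschitz along the trajectory.

For $I\le1$, the coefficients of $p,q,r$ in Eq. (A2) are nonnegative. The right side is therefore largest at $(p,q,r)=(1,s,1)$, where it equals $2(\Lambda^2-I^2)$. By Eq. (A1), $\dot V_L\ge-1$.

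For $I\ge1$, Eq. (A1) gives $K^2\le2w^2-\Lambda^2E^2$, so again $\dot V_L\ge-1$.

Finally, $V_L$ starts at $\Lambda^{-1}\arctan(\Lambda/s)$ and ends at the negative of this value, which proves the bound.

## Appendix B: A real protocol attaining Eq. (43)

Keep $\omega_q=s$ throughout. Leave the Raman fields off until $t=1$, when $\mathbf k=0$ and $\chi=2s$.

Then prescribe the following path for $\mathbf k$. It moves from the origin to $(\ell,0)$, runs $n$ times clockwise around the square $|k_1|+|k_2|=\ell$, and returns to the origin, always with $\max_j|\dot k_j|=1-\sqrt s$. The parameters are

$$
\ell_0=2s(1+2\sqrt s),\qquad
n=\left\lceil\frac{\pi}{8\ell_0^2}\right\rceil,\qquad
\left|\frac{\ell}{\ell_0}-1\right|\le s^{3/4}.
$$

The path ends at the time

$$
1+\frac{(4n+2)\ell}{1-\sqrt s}=\frac{\pi}{4s}\left[1-\sqrt s+O(s^{3/4})\right]<\frac{\pi}{4s}.
\tag{B1}
$$

By Eq. (35), the path is produced by the real fields $\boldsymbol\omega=(1+\mathbf k\mathbf k^T)^{-1}(\dot{\mathbf k}-\mathbf e)$. These depend smoothly on the states as long as $\det(\mathbf u_-,\mathbf u_+)$ remains positive. While it does, Eqs. (32) and (34) give

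$$
\dot\chi=\frac{2s}{\sqrt{1+|\mathbf k|^2}} .
\tag{B2}
$$

Equations (B1) and (B2) imply $2s\le\chi<\pi/2$, so the determinant stays positive along the whole path. Moreover, $\boldsymbol\omega=\dot{\mathbf k}+O(s)$ by Eq. (36). The fields are thus admissible for small $s$.

The square has area $2\ell^2$. Integrating Eq. (38), we find at the end of the path

$$
\tfrac12(\theta_++\theta_-)=2n\ell^2+O(s).
$$

The left side depends continuously on $\ell$, and it lies on opposite sides of $\pi/4$ at the two ends of the allowed range. Choose $\ell$ so that it equals $\pi/4$.

At that moment $\mathbf k=0$ and $y_\pm=0$. Positivity of the determinant has kept $\theta_+-\theta_-$ in $(0,\pi)$, so $\theta_\pm=\pi/4\pm\chi/2$. We continue with the $Q$-field alone until $\chi=\pi/2$. Then $\theta_+=\pi/2$ and $\theta_-=0$, which is perfect resolution.

The mean of $|\mathbf k|^2$ over the square is $2\ell^2/3$. Integrating Eq. (B2) gives

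$$
T=\frac{\pi}{4s}+\frac12\int_0^T|\mathbf k|^2dt+O(s^3)
=\frac{\pi}{4s}+\frac{\pi s}{3}+O(s^{3/2}),
$$

which is the required upper bound.

## References

[1] S. Eibenberger, J. Doyle, and D. Patterson, Phys. Rev. Lett. **118**, 123002 (2017).

[2] J. Lee, E. Abdiha, B. G. Sartakov, G. Meijer, and S. Eibenberger-Arias, Nat. Commun. **15**, 7441 (2024).

[3] P. Král and M. Shapiro, Phys. Rev. Lett. **87**, 183002 (2001).

[4] N. V. Vitanov and M. Drewsen, Phys. Rev. Lett. **122**, 173202 (2019).

[5] Y. Li and C. Bruder, Phys. Rev. A **77**, 015403 (2008).

[6] B. T. Torosov, M. Drewsen, and N. V. Vitanov, Phys. Rev. A **101**, 063401 (2020).

[7] B. T. Torosov, M. Drewsen, and N. V. Vitanov, Phys. Rev. Research **2**, 043235 (2020).

[8] M. Leibscher, E. Pozzoli, C. Pérez, M. Schnell, M. Sigalotti, U. Boscain, and C. P. Koch, Commun. Phys. **5**, 110 (2022).

[9] D. Stefanatos, I. Thanopulos, and E. Paspalakis, *Fast chiral resolution with optimal control*, arXiv:2512.22998.

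[10] U. Boscain and P. Mason, J. Math. Phys. **47**, 062101 (2006).

[11] G. C. Hegerfeldt, Phys. Rev. Lett. **111**, 260501 (2013).

[12] U. Boscain, T. Chambrion, and G. Charlot, Discrete Contin. Dyn. Syst. B **5**, 957 (2005).

[13] L. Van Damme, Q. Ansel, S. J. Glaser, and D. Sugny, Phys. Rev. A **98**, 043421 (2018).

[14] A. A. Stepanenko, K. S. Chernova, and M. A. Gorlach, *Quantum advantage in transfer of quantum states*, arXiv:2604.05915.

[15] U. Boscain and G. Charlot, ESAIM Control Optim. Calc. Var. **10**, 593 (2004); arXiv:quant-ph/0308103.

[16] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).

[17] F. Monroy-Pérez, J. Dyn. Control Syst. **4**, 249 (1998).

[18] H. Schättler and U. Ledzewicz, *Geometric Optimal Control* (Springer, New York, 2012).

[19] A. M. Childs, J. Preskill, and J. Renes, J. Mod. Opt. **47**, 155 (2000).

[20] F. Wilczek and A. Zee, Phys. Rev. Lett. **52**, 2111 (1984).
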